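\documentclass[10pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{dsfont}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\twp}{\hat{u}}
\newcommand{\tw}{u^{TW}}
\newcommand{\W}{\mathcal{W}^Q}
\newcommand{\ext}{\mathcal{E}^m_t}

\title{A Short Proof of the Continuum Limit for Finite-Size Effects on Traveling Waves in Neural Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A network of neural populations of finite size fluctuates around its mean field description. Near a traveling wave these fluctuations can be modeled by a system of coupled diffusions. Lang and Stannat proved that this system converges strongly to a stochastic neural field equation on the line as the density of the populations and the length of the network tend to infinity. We give a short proof of their theorem. The network is compared directly with the limiting solution, cut off at the ends of the network. One estimate for the drift, which also controls the finite-size correction term, and one estimate for the noise then lead to Gronwall's inequality without any use of It\^o's formula. The argument also shows that the exponential decay of the synaptic kernel can be relaxed and that the approximation hypothesis on the noise kernel can be dropped.
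\end{abstract}

\section{Introduction}

On large spatial scales, the activity of cortical tissue is commonly described by averages over populations of neurons. In the voltage-based model, which goes back to Wilson and Cowan \cite{wilsoncowan} and Amari \cite{amari}, the mean potential $u(x,t)$ of the population at $x\in\R$ obeys
\begin{equation}
\label{eq:nfe}
\partial_t u = -u + w\ast F(u),
\end{equation}
with a synaptic kernel $w$ and a gain function $F$. Propagating activity corresponds to traveling waves, whose existence was established by Ermentrout and McLeod \cite{ermentroutmcleod}. Real populations are finite, and so one is led to ask for stochastic corrections to (\ref{eq:nfe}).

In \cite{bressloff}, Bressloff obtains such corrections from a system size expansion of a Markov chain model, and in \cite{riedler}, Riedler and Buckwar prove limit theorems for this chain. In \cite{langstannat}, Lang and Stannat introduce a chain suited to the voltage-based equation and approximate it near a traveling wave by a network of diffusions. Their main result (Theorem 6 in the arXiv version, whose numbering we use) states that this network has a stochastic neural field equation as its strong continuum limit. For the proof they center both processes at the wave and apply It\^o's formula twice. The error is split into ten terms, one of which is split into four more, and the estimates involve an integration by parts at the boundary, the second derivative of the wave profile, and Dini's theorem. We are not aware of a different proof in the literature.

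Here we give a proof that needs none of these steps. It rests on three observations.
\begin{enumerate}[(a)]
\item The network drift is the drift of (\ref{eq:nfe}) with the synaptic input sampled on a grid, after the state has been continued by constants beyond the ends of the network. The input is a convolution, so its sampling error is small even when the state is rough. The network can therefore be compared with the truncated limit itself, without discretizing the latter or centering the processes.
\item The boundary error is the product of a number that tends to zero and the total boundary weight, which is bounded in $L^2$.
\item The finite-size correction is a bounded multiple of the drift at the wave. Its convergence follows from the drift estimate already proved.
\end{enumerate}

The surrounding scheme of a Lipschitz bound, a consistency error and Gronwall's inequality is classical. For stochastic evolution equations, Kunze and van Neerven \cite{kunze} and Marinelli, Di Persio and Ziglio \cite{marinelli} prove that solutions converge when the coefficients are uniformly Lipschitz and converge pointwise. Properties of this kind are what has to be verified in our case, and we do not use their theorems. In \cite{avitabile}, Avitabile reduces the error of a discretized deterministic neural field on a compact domain to the projection error of the exact solution, which is close in spirit to (a). Discretizations of nonlocal equations with additive noise are treated by Kuehn and Riedler \cite{kuehn} and by Medvedev and Simpson \cite{medvedev}. The elementary inequality (\ref{eq:sampling}) and the formula (\ref{eq:hs}) below are also used in \cite{langstannat}, the former for the wave profile. Apart from the model, we take no result from that paper. The only results from stochastic analysis that enter the proof are the two textbook facts stated in section \ref{subsection:snfe}.

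In section \ref{section:limit} we set up the two equations, check that they are well posed, and state the theorem. There we also make explicit a convention on the initial data that is tacit in \cite{langstannat}, and show that the statement would be false without it. Section \ref{section:proof} contains the proof.

\subsection*{Assumptions on the Parameters}

The gain function $F:\R\to[0,1]$ is a bistable sigmoid as in \cite{langstannat}, with stable fixed points $0<a_1<a_2<1$. We use that $F\in\mathcal{C}^3$ and that $F'$ is bounded and strictly positive. The kernel $w$ is even, nonnegative and absolutely continuous, with $\int w=1$ and $w_x\in L^1$. In particular $w$ is bounded and belongs to $L^2=L^2(\R)$, whose norm we denote by $\|\cdot\|$.

Let $\tw_t(x)=\twp(x-ct)$ be the traveling wave solution of (\ref{eq:nfe}) from \cite{ermentroutmcleod}. Its profile $\twp\in\mathcal{C}^1$ increases from $a_1$ at $-\infty$ to $a_2$ at $+\infty$. The derivative $\twp_x$ is integrable. It is also bounded, since $c\twp_x=\twp-w\ast F(\twp)$ if $c\neq0$ and $\twp_x=w_x\ast F(\twp)$ if $c=0$. Hence
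\[
\twp_x\in L^2, \qquad \|\tw_t-\twp\|\le |c|\,t\,\|\twp_x\|.
\]

\section{The Continuum Limit}
\label{section:limit}

Fix a time horizon $T>0$ and a population size $N\in\N$. The limit will take its values in $\mathcal{S}=\twp+L^2$, which carries the $L^2$-distance.

\subsection{The Stochastic Neural Field Equation}
\label{subsection:snfe}

Let $\W$ be a cylindrical $Q$-Wiener process on $L^2$, where $\sqrt{Q}$ is the integral operator with a symmetric kernel $q$ satisfying
\[
\bar q:=\sup_x\|q(x,\cdot)\|<\infty, \qquad \sup_x\|q(x,\cdot)\|_1<\infty.
\]
As usual, $\|B\|_{L^0_2}$ is the Hilbert--Schmidt norm of $B\sqrt{Q}$. We identify a function with the corresponding multiplication operator. The Hilbert--Schmidt norm of an integral operator is the $L^2(\R^2)$-norm of its kernel. For a kernel of the form $h(x)\kappa(x,y)$ it therefore equals
\begin{equation}
\label{eq:hs}
\Big(\int h(x)^2\,\|\kappa(x,\cdot)\|^2\,dx\Big)^{1/2}.
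\end{equation}

We rely on the following facts from \cite[Theorems 7.2 and 4.36]{daprato}, where $p\ge2$ is arbitrary.
\begin{enumerate}[(F1)]
\item Let $A:[0,T]\times L^2\to L^2$ and $B:[0,T]\times L^2\to L^0_2$ be continuous, and Lipschitz in the second variable uniformly in $t$. For each $X_0\in L^2$, the equation $dX_t=A(t,X_t)\,dt+B(t,X_t)\,d\W_t$ has a unique continuous adapted solution, and $\E\sup_{t\le T}\|X_t\|^p<\infty$.
\item (Burkholder's inequality, combined with H\"older's.) For predictable $L^0_2$-valued $B$ and $t\le T$,
\[
\E\sup_{s\le t}\Big\|\int_0^sB_r\,d\W_r\Big\|^p\le C_{p,T}\int_0^t\E\|B_s\|_{L^0_2}^p\,ds.
\]
\end{enumerate}

Put
\[
b(u)=-u+w\ast F(u), \qquad G=\frac{1}{2N}\frac{F''}{(F')^2}, \qquad f_t=G(\tw_t)\,b(\tw_t).
\]
Here $b(\tw_t)=\partial_t\tw_t$, and $G$ and $G'$ are bounded on $[a_1,a_2]$. Let $\sigma:[0,T]\times\mathcal{S}\to L^2$ be continuous, and Lipschitz in the second variable with a constant $L_\sigma$ independent of $t$. The limiting equation is
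\begin{equation}
\label{eq:snfe}
du_t=\big(b(u_t)+f_t\big)\,dt+\sigma(t,u_t)\,d\W_t.
\end{equation}

\begin{proposition}
\label{prop:limit}
For each $u_0\in\mathcal{S}$, equation (\ref{eq:snfe}) has a unique continuous $\mathcal{S}$-valued solution, and $\E\sup_{t\le T}\|u_t-\twp\|^p<\infty$ for all $p\ge2$.
\end{proposition}

\begin{proof}
We apply (F1) to $u-\twp$. The map $b$ is Lipschitz by Young's inequality, $b(\twp)=-c\twp_x\in L^2$, and $f_t$ is the translate by $ct$ of $-cG(\twp)\twp_x\in L^2$. For the noise, (\ref{eq:hs}) gives $\|h\|_{L^0_2}\le\bar q\|h\|$.
\end{proof}

\subsection{The Embedded Network}

Let $L^m\in\N$ with $L^m\uparrow\infty$. The $m$-th network occupies $D^m=[-L^m,L^m)$, and we write $\chi^m=\one_{D^m}$. For $-mL^m\le k<mL^m$ let
\[
I^m_k=\big[\tfrac km,\tfrac{k+1}m\big), \qquad J^m_k=\big(\tfrac km-\tfrac1{4m},\tfrac km+\tfrac1{4m}\big).
\]
Sampling (of continuous functions) and local averaging are given by
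\[
\pi^mh=\sum_kh(\tfrac km)\one_{I^m_k}, \qquad \Phi^mh=2m\sum_k\langle h,\one_{J^m_k}\rangle\one_{I^m_k}.
\]
For $z\in L^2$, let $\ext z$ be the function that equals $z$ on $D^m$, the constant $\tw_t(L^m)$ to the right of $D^m$, and the constant $\tw_t(-L^m)$ to the left. Set
\[
b^m(t,z)=-z+\pi^m\big(w\ast F(\ext z)\big), \qquad f^m_t=\pi^m\big(G(\tw_t)\big)\,b^m(t,\pi^m\tw_t).
\]
This $b^m$ is the network drift of \cite{langstannat}. Splitting the convolution at $\pm L^m$ gives back the two boundary inputs used there, whose weights are
\begin{equation}
\label{eq:weights}
w^{m,\pm}_k=\bar w\big(L^m\mp\tfrac km\big), \qquad \text{where } \bar w(x):=\int_x^\infty w(y)\,dy.
\end{equation}
Let $\sigma^m:[0,T]\times L^2\to L^2$ be continuous, and Lipschitz in the second variable with the constant $L_\sigma$ for all $m$ and $t$. The network equation is
\begin{equation}
\label{eq:network}
du^m_t=\big(b^m(t,u^m_t)+f^m_t\big)\,dt+\sigma^m(t,u^m_t)\,\Phi^m\,d\W_t.
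\end{equation}
If $u^m_0$ is a linear combination of the $\one_{I^m_k}$ and $\sigma^m(t,\cdot)$ preserves this class, then (\ref{eq:network}) is a system of $2mL^m$ coupled diffusions. We will not need this structure.

The operator $\Phi^m\sqrt{Q}$ has the kernel
\[
q^m(x,\cdot)=2m\sqrt{Q}\one_{J^m_k}=2m\int_{J^m_k}q(y,\cdot)\,dy \quad\text{for } x\in I^m_k,
\]
with $q^m(x,\cdot)=0$ for $x\notin D^m$. As $|J^m_k|=\frac1{2m}$, we have $\|q^m(x,\cdot)\|\le\bar q$. Thus
\[
\eta^m(x):=\chi^m(x)\,\|q^m(x,\cdot)-q(x,\cdot)\|\le2\bar q.
\]

\begin{proposition}
\label{prop:network}
For each $u^m_0\in L^2$, equation (\ref{eq:network}) has a unique continuous $L^2$-valued solution, and $\E\sup_{t\le T}\|u^m_t\|^p<\infty$ for all $p\ge2$.
\end{proposition}

\begin{proof}
The finitely many values of the step function $b^m(t,z)+z$ are continuous in $t$. By the Cauchy--Schwarz inequality they are Lipschitz in $z$ with constant $\|w\|\|F'\|_\infty$. It follows that $f^m_t$ is continuous in $t$ as well. By (\ref{eq:hs}), $\|h\Phi^m\|_{L^0_2}\le\bar q\|h\|$. Hence (F1) applies.
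\end{proof}

\subsection{Convergence}

The boundary weights are controlled by the following condition.

\begin{assumption}
\label{ass:tail}
$\int_0^\infty\bar w(x)^2\,dx<\infty$.
\end{assumption}

In \cite{langstannat} it is assumed that $\bar w\le C_ww$ on $[0,\infty)$. This implies Assumption \ref{ass:tail}, because then $\bar w^2\le\bar w\le C_ww$. It also forces $\bar w$ to decay exponentially, whereas Assumption \ref{ass:tail} admits for instance $w(x)=\frac{1}{\pi(1+x^2)}$.

\begin{theorem}
\label{thm:main}
Let Assumption \ref{ass:tail} hold. Let $u$ and $u^m$ solve (\ref{eq:snfe}) and (\ref{eq:network}), with initial values $u_0\in\mathcal{S}$ and $u^m_0\in L^2$ satisfying $\|u^m_0-u_0\|_{L^2(D^m)}\to0$. Suppose that, as $m\to\infty$,
\begin{enumerate}[(i)]
\item $\sup_k\sup_{x\in I^m_k}\|2m\sqrt{Q}\one_{J^m_k}-q(x,\cdot)\|\to0$, that is, $\eta^m\to0$ uniformly;
\item $\sup_{t\le T}\|\sigma^m(t,\chi^mh)-\sigma(t,h)\|\to0$ for every $h\in\mathcal{S}$.
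\end{enumerate}
Concerning the region outside the network, we adopt the convention that
\begin{equation}
\label{eq:outside}
\|(1-\chi^m)u^m_0\|\to0 \qquad\text{or}\qquad \sigma^m(t,z)=\sigma^m(t,\chi^mz)\ \text{ for all } m,t,z.
\end{equation}
Then, for every $p\ge2$,
\[
\E\Big(\sup_{t\le T}\|u^m_t-u_t\|^p_{L^2(D^m)}\Big)\xrightarrow{m\to\infty}0.
\]
\end{theorem}

The proof is given in section \ref{section:proof}. Condition (i) is that of \cite{langstannat}. Condition (ii) is required there along all bounded paths in $\mathcal{S}$, while we need it only along constant ones. The continuity of $\sigma$ in $t$ is no additional restriction, since by (ii) it is inherited from the $\sigma^m$.

\begin{remark}
\label{rem:outside}
The convention (\ref{eq:outside}) is not written out in \cite{langstannat}, but the proof there uses its first alternative: the final bound contains the initial error in the norm of $L^2(\R)$. That alternative holds for every state of the network, since such a state vanishes off $D^m$. The second alternative allows arbitrary values of $u^m_0$ off $D^m$, and it is satisfied by the concrete coefficients of \cite[Theorem 8]{langstannat}.

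One cannot omit (\ref{eq:outside}). Let $q(x,y)=\frac1{2\epsilon}\one_{\{|x-y|<\epsilon\}}$ and $\psi^m=\one_{[L^m,L^m+1)}$, and take
\[
\sigma=0, \qquad \sigma^m(t,z)=\langle z,\psi^m\rangle\one_{[0,1)}, \qquad u_0=\twp, \qquad u^m_0=\chi^m\twp+\psi^m.
\]
Condition (i) holds because $\|q(y,\cdot)-q(x,\cdot)\|^2\le|x-y|/(2\epsilon^2)$. Condition (ii) holds along all paths because $\sigma^m(t,\chi^mh)=0$. Off $D^m$ we have $u^m_t=e^{-t}\psi^m$, so the stochastic integral in (\ref{eq:network}) at time $T$ is $M^m=\int_0^Te^{-s}\one_{[0,1)}\Phi^m\,d\W_s$. If the conclusion of the theorem held, then Lemma \ref{lem:drift} below, with $z=\chi^mu^m_s$, would show that all other terms in the equation for $\chi^m(u^m_T-u_T)$ tend to zero in mean square. But It\^o's isometry and (\ref{eq:hs}) give $\E\|M^m\|^2\to(1-e^{-2T})/(4\epsilon)>0$.
\end{remark}

\begin{remark}
Condition (i) can be deleted. The proof only uses that $\eta^m\to0$ almost everywhere, and this is always true. Indeed,
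\[
\eta^m(x)\le2m\int_{x-2/m}^{x+2/m}\|q(y,\cdot)-q(x,\cdot)\|\,dy.
\]
The right-hand side tends to zero for almost every $x$ by Lebesgue's differentiation theorem for Bochner integrals \cite[Theorem II.2.9]{diestel}, applied to the bounded measurable map $y\mapsto q(y,\cdot)\in L^2$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}
\label{section:proof}

We estimate the distance between $u^m$ and $\chi^mu$. The first two steps are deterministic. In them $t\in[0,T]$, $z\in L^2$ and $u\in\mathcal{S}$ are arbitrary, and $v=u-\tw_t$. The letter $K$ stands for constants independent of $m$, $t$, $z$ and $u$.

\subsection{The Drift}

Let $h$ be locally absolutely continuous. For $x\in D^m$ we have
\[
|\pi^mh(x)-h(x)|\le\int_{x-1/m}^x|h_x|=\big(\one_{[0,1/m]}\ast|h_x|\big)(x),
\]
so Young's inequality gives
\begin{equation}
\label{eq:sampling}
\|\pi^mh-\chi^mh\|\le\tfrac1m\|h_x\|.
\end{equation}
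Taking $h=w\ast g$ with $g\in L^2$ we obtain
\begin{equation}
\label{eq:interior}
\|\pi^m(w\ast g)\|\le(1+\|w_x\|_1)\,\|g\|.
\end{equation}
Next, $\pi^m(w\ast(1-\chi^m))$ equals $w^{m,+}_k+w^{m,-}_k$ on $I^m_k$. As $\bar w\le1$ is decreasing, (\ref{eq:weights}) and Assumption \ref{ass:tail} yield
\begin{equation}
\label{eq:boundary}
\|\pi^m(w\ast(1-\chi^m))\|\le2\Big(\frac1m\sum_{j\ge0}\bar w(\tfrac jm)^2\Big)^{1/2}\le2\Big(1+\int_0^\infty\bar w^2\Big)^{1/2}=K.
\end{equation}
Finally, put
\[
\delta_m=\tfrac1m+\big(a_2-\twp(L^m-|c|T)\big)+\big(\twp(|c|T-L^m)-a_1\big).
\]
Then $\delta_m\to0$. By monotonicity, $\tw_t$ varies by at most $\delta_m$ on each of the half-lines $(-\infty,-L^m]$ and $[L^m,\infty)$.

\begin{lemma}
\label{lem:drift}
We have
\begin{align}
\|b^m(t,z)-\chi^mb(u)\|&\le K\Big(\|z-\chi^mu\|+\|(1-\chi^m)v\|+\delta_m(1+\|v\|)\Big), \label{eq:drift}\\
\|f^m_t-\chi^mf_t\|&\le K\delta_m. \label{eq:correction}
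\end{align}
\end{lemma}

\begin{proof}
Write
\[
b^m(t,z)-\chi^mb(u)=-(z-\chi^mu)+\pi^m\big(w\ast[F(\ext z)-F(u)]\big)+(\pi^m-\chi^m)\big(w\ast F(u)\big).
\]
Pointwise on $\R$,
\[
|\ext z-u|\le|z-\chi^mu|+(1-\chi^m)|v|+\delta_m(1-\chi^m).
\]
Since $w\ge0$ and $F$ is Lipschitz, (\ref{eq:interior}) and (\ref{eq:boundary}) bound the norm of the second term by $K(\|z-\chi^mu\|+\|(1-\chi^m)v\|+\delta_m)$. By (\ref{eq:sampling}), the third term has norm at most $\frac Km(1+\|v\|)$, because
\[
\partial_x\big(w\ast F(u)\big)=w\ast\big(F'(\tw_t)\,\partial_x\tw_t\big)+w_x\ast\big(F(u)-F(\tw_t)\big).
\]
This proves (\ref{eq:drift}). For (\ref{eq:correction}), write
\[
f^m_t-\chi^mf_t=\pi^m\big(G(\tw_t)\big)\,\big[b^m(t,\pi^m\tw_t)-\chi^mb(\tw_t)\big]+b(\tw_t)\,\big[(\pi^m-\chi^m)G(\tw_t)\big].
\]
The factors in front of the brackets are bounded uniformly in $m$, $t$ and $x$. The first bracket has norm at most $K\delta_m$, by (\ref{eq:drift}) with $u=\tw_t$, $z=\pi^m\tw_t$, $v=0$, and (\ref{eq:sampling}). The second has norm at most $K/m$ by (\ref{eq:sampling}).
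\end{proof}

\subsection{The Noise}

The operator $\big(\sigma^m(t,z)\Phi^m-\chi^m\sigma(t,u)\big)\sqrt{Q}$ has the kernel
\[
\big(\sigma^m(t,z)-\sigma(t,u)\big)(x)\,q^m(x,y)+\sigma(t,u)(x)\,\chi^m(x)\,(q^m-q)(x,y).
\]
By (\ref{eq:hs}) and the Lipschitz continuity of $\sigma^m$,
\begin{equation}
\label{eq:noise}
\begin{split}
\|\sigma^m(t,z)\Phi^m-\chi^m\sigma(t,u)\|_{L^0_2}
&\le\bar qL_\sigma\|z-\chi^mu\|+\bar q\,\|\sigma^m(t,\chi^mu)-\sigma(t,u)\|\\
&\qquad+\|\eta^m\sigma(t,u)\|.
\end{split}
\end{equation}

\subsection{Application of Gronwall's Lemma}

We collect the terms in (\ref{eq:drift}), (\ref{eq:correction}) and (\ref{eq:noise}) that do not involve $z$:
\[
R^m(t,u)=\delta_m(1+\|v\|)+\|(1-\chi^m)v\|+\|\eta^m\sigma(t,u)\|+\|\sigma^m(t,\chi^mu)-\sigma(t,u)\|.
\]
For fixed $t$ and $u$, each summand tends to zero; for the last two we use (i) and (ii). Moreover,
\begin{equation}
\label{eq:domination}
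R^m(t,u)\le K(1+\|u-\twp\|).
\end{equation}
This is clear for the first three summands. The last one is at most
\[
\sup_m\sup_{t\le T}\|\sigma^m(t,\chi^m\twp)-\sigma(t,\twp)\|+2L_\sigma\|u-\twp\|,
\]
and the supremum is finite by continuity in $t$ and (ii).

Now let $u$ and $u^m$ be the solutions in the theorem. Under the second alternative in (\ref{eq:outside}), $\chi^mu^m$ again solves (\ref{eq:network}), since $\chi^mb^m(t,z)=b^m(t,\chi^mz)$ and the other two terms are supported in $D^m$. Replacing $u^m$ by $\chi^mu^m$, we may thus assume the first alternative. Then $e_t=u^m_t-\chi^mu_t$ satisfies $\|e_0\|\to0$ as $m\to\infty$.

Multiplying (\ref{eq:snfe}) by $\chi^m$ and subtracting it from (\ref{eq:network}) gives
\[
e_t=e_0+\int_0^tA_s\,ds+\int_0^tB_s\,d\W_s,
\]
where
\[
A_s=b^m(s,u^m_s)-\chi^mb(u_s)+f^m_s-\chi^mf_s, \qquad B_s=\sigma^m(s,u^m_s)\Phi^m-\chi^m\sigma(s,u_s).
\]
By Lemma \ref{lem:drift} and (\ref{eq:noise}),
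\[
\|A_s\|+\|B_s\|_{L^0_2}\le K\big(\|e_s\|+R^m(s,u_s)\big).
\]
The function $\varphi(t)=\E\sup_{s\le t}\|e_s\|^p$ is finite by Propositions \ref{prop:limit} and \ref{prop:network}. H\"older's inequality for the first integral and (F2) for the second show that
\[
\varphi(t)\le K\Big(\|e_0\|^p+\E\int_0^TR^m(s,u_s)^p\,ds+\int_0^t\varphi(s)\,ds\Big).
\]
By Gronwall's Lemma,
\[
\E\Big(\sup_{t\le T}\|u^m_t-u_t\|^p_{L^2(D^m)}\Big)\le\varphi(T)\le K\Big(\|e_0\|^p+\E\int_0^TR^m(s,u_s)^p\,ds\Big).
\]
The integrand tends to zero pointwise. By (\ref{eq:domination}) it is dominated by $K(1+\|u_s-\twp\|)^p$, which is integrable by Proposition \ref{prop:limit}. Hence the right-hand side tends to zero as $m\to\infty$. \qed

\end{document}
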